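\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}

\title{A Mirage in Two Rounds:\\ The Convergence Time of Noncooperative Market Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How long do myopic competitors need before they look like a cartel? Gonczarowski and Tennenholtz showed that when $n$ providers choose qualities of service and customers avoid congestion, the providers end up dividing the market among themselves. They proved that sequential best responses reach this outcome within $n$ rounds, and that sequential improvements by an $\eps$ fraction of a fair share reach it within $n\lceil1/\eps\rceil+1$ rounds. They conjectured that better bounds hold. We show that for every $n\ge3$ the exact worst cases are $2$ rounds and $\lceil1/\eps\rceil+1$ rounds, so the number of providers plays no role. Two rounds suffice for heterogeneous providers as well. For dynamics in which several providers may move at once, we determine the worst-case time until market shares first reach their equilibrium values, up to a factor of $1+o(1)$ over the whole range of $n$ and $\eps$. We do so both with and without the assumption that satisfied providers stay put. These results settle both conjectures of Gonczarowski and Tennenholtz, each of which turns out to hold for some classes of dynamics and to fail for others.
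\end{abstract}

\section{Introduction}

\subsection{Setting}

\subsubsection{The ISP Game}
We study the two-stage competition of Gonczarowski and Tennenholtz~\cite{GT}.\footnote{Statement numbers from \cite{GT} refer to the revision of February 2015.} Each of $n$ internet service providers (ISPs) announces a latency. Each member of a continuum of customers then joins a least-loaded ISP among those whose latency she tolerates. An ISP with \emph{coarse} preferences cares only about its number of subscribers. An ISP with \emph{fine} preferences also breaks ties in favour of higher, and hence cheaper, latency.

Under coarse preferences, the equilibria are the profiles that give every ISP its \emph{fair share}, $1/n$ of the market. Under fine preferences the equilibrium is unique up to renaming the ISPs, and it has the appearance of an agreement: customers are cut into $n$ consecutive slices by tolerance, and each ISP offers the worst service that its slice accepts. The case that no agreement is needed rests on a main theorem of \cite{GT} (Theorem~1.3 there), by which myopic play leads to this equilibrium. Our subject is the time that this takes.

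\subsubsection{One ISP at a Time}
Time is counted in \emph{rounds}, which are stretches in which every ISP gets at least one turn. A move is an \emph{$\eps$-better response} if it is a best response or gains at least $\eps$ fair shares. Our first result gives the optimal form of the convergence theorem of \cite{GT}.

\begin{theorem}[Informal version of Theorems~\ref{thm:seq} and~\ref{thm:het}]\label{thm:intro-seq}
Let $n\ge3$ ISPs with fine preferences move one at a time.
\begin{enumerate}
\item Best responses reach the equilibrium within two rounds, even if the ISPs are heterogeneous.
\item $\eps$-better responses reach the equilibrium within $\lceil1/\eps\rceil+1$ rounds.
\item Neither bound can be lowered, for any $n\ge3$ and any $\eps>0$.
\end{enumerate}
\end{theorem}

\subsubsection{Several ISPs at a Time}
Concurrent moves can keep the ISPs away from the fine equilibrium forever \cite{GT}. As in that paper, we therefore ask when a coarse equilibrium is first visited. Most of our work goes into this question. The answer depends on whether the dynamic is \emph{lazy}, meaning that an ISP that cannot gain subscribers does not move.

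\begin{theorem}[Informal version of Theorems~\ref{thm:any}, \ref{thm:br} and~\ref{thm:lazy}]
Let any set of ISPs be allowed to move in each step. For $\eps\le1$, as $n+1/\eps\to\infty$, the worst-case number of rounds until $\eps$-better responses visit a coarse equilibrium is asymptotic to
\[
\max\Bigl\{\frac{c_n}{\eps},\ n\Bigl(\ln\frac1\eps+\eps\Bigr)\Bigr\}\ \text{ in general,}\qquad
\frac1\eps+n\ln\Bigl(1+\frac1\eps\Bigr)\ \text{ for lazy dynamics,}
\]
where $c_n=\ln n+O(1)$ is an explicit rational number. For best responses the worst case is exactly $n-1$ in general, even under fine preferences, and it is $n/e+O(1)$ for lazy dynamics.
\end{theorem}

The bounds proved in \cite{GT} for these dynamics are $n\lceil1/\eps\rceil$ for $\eps$-better responses and $n-1$ for best responses. Our formal statements cover $\eps>1$ as well.

\subsection{The Conjectures of Gonczarowski and Tennenholtz}

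The conjecture that follows Corollary~4.38 of \cite{GT} is that the bounds for fine preferences (Corollaries 4.35 and 4.38 there) can be tightened. This is true for sequential best responses, where $n$ becomes $2$, and for $\eps$-better responses. It is false for best responses under arbitrary schedules, where $n-1$ is exact.

Remark~4.16 of \cite{GT} announces, without a full proof, the bound $\sum_{h=1}^n\lceil1/(h\eps)\rceil$, and conjectures that it can be improved considerably, especially for small $\eps$. For $\eps\le1/n$ and large $n$, this sum is asymptotic to $(\ln n)/\eps$. We confirm the conjecture for sequential and for lazy dynamics, where the factor $\ln n$ disappears as $\eps\to0$. We refute it for general dynamics, where $(\ln n)/\eps$ is asymptotically correct.

Two statements of \cite{GT} need correction. The announced sum is not a valid bound for larger $\eps$: at $\eps=\frac12$ it equals $n+1$, whereas $(\ln2+\frac12)n-2$ rounds may be needed, which is more for $n\ge16$. Also, Corollary~4.25 there calls the bound $n-1$ tight for sequential or lazy best responses under coarse preferences, on the basis of an example that is neither sequential nor lazy. The true values are $1$ and $n/e+O(1)$, respectively.

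\subsection{Related Work}

We know of no earlier improvement of the convergence bounds of \cite{GT}. The second stage of the game is a nonatomic resource-selection game, treated in general in \cite{GT2}. Its equilibrium loads form a lexicographically optimal base of a polymatroid in the sense of Fujishige~\cite{Fuj}, and Lemma~\ref{lem:tight} is the standard description of such a base.

The closest later work is by Krogmann, Lenzner, Molitor and Skopalik~\cite{KLMS}, whose facilities choose vertices of a graph and face load-balancing clients. They show that improving moves terminate, using a potential argument of the lexicographic kind (see also \cite{HKM}). Our Lemma~\ref{lem:floor} is a version, for heterogeneous providers and arbitrary deviations, of the observation behind that argument, and we do not claim its idea as new. We obtain a bound on rounds by combining it with the fact, from \cite{GT}, that each ISP can guarantee itself a fair share. Convergence times of one-stage congestion games have been widely studied, for instance in load balancing \cite{EKM} and under a minimum-improvement requirement \cite{CS}.

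Lemma~\ref{lem:floor} does not control concurrent moves. For these, \cite{GT} follows the worst latency on offer. We refine their approach by following the first place at which a Hall-type condition fails. One of our lower-bound constructions (Lemma~\ref{lem:ladder}) adapts their Example~4.24 to fine preferences.

From here on we use the terms of \cite{GT}: \emph{producers}, \emph{consumers} and \emph{quality of service} (QoS). All proofs appear in Appendix~\ref{app}.

\section{Notation}

\begin{definition}[Notation]\leavevmode
\begin{itemize}
\item (\emph{Producers}). $\PP=\{1,\dots,n\}$, where $n\ge2$. The tuple $(x_{-j},y)$ is $x$ with its $j$th entry replaced by $y$. For a vector $\ell$ and $S\subseteq\PP$, we write $\ell[S]=\sum_{j\in S}\ell_j$.
\item (\emph{Integrals}). For $b\in\{1,e\}$ and $\eps>0$,
\begin{equation}\label{eq:I}
I_b(\eps)=\int_0^1\frac{dy}{\min\{b,y+\eps\}}=\max_{0\le y\le1}\Bigl\{\ln\Bigl(1+\frac y\eps\Bigr)+\frac{1-y}b\Bigr\}.
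\end{equation}
For $\eps\le1$ we have $I_1(\eps)=\ln(1/\eps)+\eps$ and $I_e(\eps)=\ln(1+1/\eps)$. For $\eps\ge b$ we have $I_b(\eps)=1/b$.
\item (\emph{Harmonic sums}). $H_n=\sum_{i=1}^n1/i$, and
\[
c_n=1+\max\Bigl\{\sum_{i=1}^s\frac{k_i-k_{i-1}-1}{k_i}\ \Big|\ s\ge0,\ 1\le k_0<\dots<k_s\le n\text{ integers}\Bigr\}.
\]
\end{itemize}
\end{definition}

For example, $c_2=1$, $c_3=\frac43$ and $c_4=\frac32$. The $i$th summand is at most $H_{k_i}-H_{k_{i-1}}$, so $c_n\le H_n$. The choice $k_i=(i+1)^2$ gives $c_n\ge\ln n-O(1)$.

\section{Prelude: The Consumer Game}\label{sec:cons}

Consumer types are distributed on $\T=[0,1]$ according to a nonzero finite measure $\mu$. We scale $\mu$ so that $\mu(\T)=n$, which makes a fair share equal to $1$. The improvement threshold $\delta$ of \cite[Definition~4.11]{GT} thus corresponds to $\eps=\delta n/\mu(\T)$ in the original units.

\begin{definition}[Loads; Levels]
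Each producer $j$ has a QoS $t_j\in\T$, which is \emph{acceptable} to the types $d\ge t_j$. The \emph{load} $\ell_j$ is the mass of consumers who use $j$; the mass of a single type may be split. The \emph{level} of $j$ is $v_j=f_j(\ell_j)$, where $f_j$ is continuous and strictly increasing. In a consumer equilibrium, every type that has an acceptable producer consumes, and does so only from acceptable producers whose level is least among its acceptable ones.
\end{definition}

A consumer equilibrium exists, and its loads are unique (\cite[Theorems 3.10 and 3.11]{GT}; see \cite{GT2} for general $f_j$). Unless stated otherwise, every $f_j$ is the identity, so that levels are loads.

\begin{definition}[Position; Reach]
The \emph{position} of producer $j$ is $x_j=\mu\bigl([0,t_j)\bigr)$, and its \emph{reach} is $n-x_j$. The reach of a set $S$ is $\rho_x(S)=\max_{j\in S}(n-x_j)$, with $\rho_x(\emptyset)=0$. We write $x_{(0)}\le\dots\le x_{(n-1)}$ for the sorted positions, and set $x_{(n)}=n$.
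\end{definition}

\begin{proposition}[Loads; {\cite[Algorithm 1 and Lemma A.7]{GT}}]\label{prop:hull}
The equilibrium loads $\ell_j(x)$ depend only on the positions. The load of the producer at $x_{(i)}$ is the slope on $[i,i+1]$ of the least concave majorant of the points $(i,x_{(i)})$, $0\le i\le n$. Moreover, $\ell_j(x)$ is nonincreasing in $x_j$.
\end{proposition}

Equivalently, if $a_1\le\dots\le a_n$ are the sorted reaches and $a_0=0$, then the loads are the slopes of the greatest convex minorant of the points $(i,a_i)$. In particular, if one producer has at least the reach of another, then it has at least its load. The next two lemmas hold for general $f_j$.

\begin{lemma}[Low Sets Are Tight]\label{lem:tight}
$\ell(x)[S]\le\rho_x(S)$ for every $S\subseteq\PP$. Equality holds if every member of $S$ has a lower level than every nonmember.
\end{lemma}

\begin{lemma}[Nobody Is Pushed Below the Mover]\label{lem:floor}
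If $x'=(x_{-j},y)$, then $v_i(x')\ge\min\{v_i(x),v_j(x')\}$ for every $i\in\PP$.
\end{lemma}

\section{The Producer Game}\label{sec:prod}

\subsection{Static Analysis}\label{sec:static}

\begin{definition}[Preferences; Crowded Sets]
Producer $j$ chooses $t_j\in\T$. Under \emph{coarse} preferences it maximizes $\ell_j$. Under \emph{fine} preferences it maximizes $(\ell_j,t_j)$ lexicographically. The pure Nash equilibria of the two games are called \emph{coarse} and \emph{fine equilibria}. A set $S$ is \emph{crowded} in $x$ if $\rho_x(S)<|S|$.
\end{definition}

\begin{proposition}[Equilibria; {\cite[Theorems 4.3--4.5 and 4.28, Proposition 4.34]{GT}}]\label{prop:eq}
Under either kind of preferences a best response exists, and it yields a load of at least $1$. A profile is a coarse equilibrium iff all loads equal $1$, iff no set is crowded. If $\mu$ is atomless, then the sorted positions in a fine equilibrium are $0,1,\dots,n-1$.
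\end{proposition}

If $\mu$ is atomless, then every position in $[0,n]$ is available. In our constructions, moving to a position means choosing the largest QoS with that position.

\begin{lemma}[Best Responses]\label{lem:br}
Let $y_1\le\dots\le y_{n-1}$ be the positions of the producers other than $j$, and let $y_n=n$. Set
\[
\lambda=\max_{1\le i\le n}\frac{y_i}{i},\qquad q=\min\{i\mid y_i>\lambda(i-1)\}.
\]
The largest load that $j$ can obtain is $\lambda$. For $x'=(x_{-j},y)$, the following are equivalent: \textup{(i)}~$\ell_j(x')=\lambda$; \textup{(ii)}~$x'_{(i)}\le\lambda i$ for $0\le i\le n$; \textup{(iii)}~$y\le\lambda(q-1)$.

Hence, for atomless $\mu$, the fine best response is the position $\lambda(q-1)$. It is $0$ if no other producer is at position $0$.
\end{lemma}

\subsection{Sequential Dynamics}\label{sec:seq}

The following notions agree with Definitions 4.9 and 4.11 of \cite{GT}.

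\begin{definition}[Dynamics; Rounds]\leavevmode
\begin{enumerate}
\item An \emph{$\eps$-better response} is a best response, or a strategy that raises the producer's load by at least $\eps$ when the other strategies are held fixed.
\item In each step of an \emph{$\eps$-better-response dynamic}, every member of some nonempty set of producers plays an $\eps$-better response to the current profile. Every producer gets infinitely many turns. \emph{Best-response dynamics} are the case of any $\eps>n$.
\item A dynamic is \emph{sequential} if one producer has a turn in each step. A dynamic under coarse preferences is \emph{lazy} if a producer that is already best responding keeps its strategy.
\item A \emph{round} is an interval of steps in which every producer has a turn. A dynamic that starts outside a set of profiles \emph{takes $R+1$ rounds} to reach it, where $R$ is the largest number of disjoint rounds that it completes without having visited the set.
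\end{enumerate}
\end{definition}

Every dynamic under fine preferences is also one under coarse preferences. By enlarging rounds, we may take disjoint rounds to be consecutive and to begin with the first step.

\begin{theorem}[Exact Convergence Time of Sequential Dynamics]\label{thm:seq}
Let $K=\lceil1/\eps\rceil$; for best responses, $K=1$.
\begin{enumerate}
\item For every $\mu$, every sequential $\eps$-better-response dynamic reaches a coarse equilibrium within $K$ rounds, and visits only coarse equilibria afterwards. Under fine preferences it reaches a fine equilibrium within $K+1$ rounds, and is constant afterwards.
\item For every atomless $\mu$ and every $\eps>0$, the bound $K$ is attained. If $n\ge3$, then so is the bound $K+1$.
\end{enumerate}
\end{theorem}

For best responses the reason is brief. A mover obtains a load of at least $1$, and by Lemma~\ref{lem:floor} no later mover can push it below $1$. After one round all loads therefore equal $1$. The second round serves only to give up superfluous quality.

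\subsection{Arbitrary Schedules}\label{sec:any}

\begin{definition}[Worst-Case Times]
$T_C(n,\eps)$, $T_F(n,\eps)$ and $T_L(n,\eps)$ denote the largest number of rounds, over all $\mu$, that an $\eps$-better-response dynamic can take to reach a coarse equilibrium, respectively under coarse preferences, under fine preferences, and for lazy dynamics.
\end{definition}

Each lower bound below holds for every atomless $\mu$.

\begin{theorem}[Time to Equilibrium under Arbitrary Schedules]\label{thm:any}\leavevmode
\begin{enumerate}
\item If $\eps\ge1/n$, then \ $nI_1(\eps)-2\le T_F\le T_C\le nI_1(\eps)+1/\eps+\ln n+1$.
\item If $\eps<1/n$, then, with an absolute implied constant,
\[
\frac{c_n}\eps-n\le T_F\le T_C\le\min\Bigl\{\frac{H_n}\eps+\ln n+1,\ \frac{c_n}\eps+O\Bigl(\frac n{\sqrt\eps}\Bigr)\Bigr\}.
\]
\item As $n+1/\eps\to\infty$, both $T_F$ and $T_C$ equal $(1+o(1))\max\{c_n/\eps,\ nI_1(\eps)\}$.
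\end{enumerate}
\end{theorem}

The two terms come from different kinds of delay. In one, all producers try to undercut the others at once, and so cancel most of each other's gains. In the other, a group of underloaded producers improves slowly, and just before it finishes it is enlarged by satisfied producers who lower their quality together.

\begin{theorem}[Fine Preferences Do Not Speed Up Best Responses]\label{thm:br}
For best-response dynamics, $T_F=T_C=n-1$.
\end{theorem}

The equality $T_C=n-1$ is Theorem~4.22 and Example~4.24 of \cite{GT}. The new part is the lower bound on $T_F$.

\subsection{Lazy Dynamics}\label{sec:lazy}

Laziness excludes the second kind of delay, and also speeds up best responses by a factor of $e$.

\begin{theorem}[Time to Equilibrium of Lazy Dynamics]\label{thm:lazy}\leavevmode
\begin{enumerate}
\item For all $n$ and $\eps$, \ $nI_e(\eps)-1\le T_L\le1/\eps+(n+1)I_e(\eps)+5$. In particular, for best-response dynamics, $n/e-1\le T_L\le(n+1)/e+5$.
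\item If $\eps<1/n$, then also $T_L\ge1/\eps+n\ln n-n$.
\item As $n+1/\eps\to\infty$, \ $T_L=(1+o(1))\bigl(1/\eps+nI_e(\eps)\bigr)$.
\end{enumerate}
\end{theorem}

\section{Heterogeneous Products}\label{sec:het}

Now let the $f_j$ be arbitrary continuous strictly increasing functions. For example, $f_j(\ell)=\ell/b_j$ describes an ISP with bandwidth $b_j$. The fair share of $j$ becomes $\tilde\ell_j$, its load when every producer plays $0$. Section~5 of \cite{GT} asserts convergence of better responses when the $f_j$ are Lipschitz. For sequential dynamics this hypothesis can be dropped.

\begin{theorem}[Heterogeneous Products: Sequential Dynamics]\label{thm:het}
Part~1 of Theorem~\ref{thm:seq} holds for all continuous strictly increasing $f_1,\dots,f_n$, with
\[
K=1+\sum_{j:\,\tilde\ell_j>0}\bigl(\lceil\tilde\ell_j/\eps\rceil-1\bigr)\le\lceil\mu(\T)/\eps\rceil .
\]
If $f_j(\ell)=\ell/b_j$ for all $j$, then it holds with $K=\lceil\max_j\tilde\ell_j/\eps\rceil$. In every case, sequential best responses under fine preferences reach a fine equilibrium within two rounds.
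\end{theorem}

\section{Discussion}

An observer might hope to tell collusion from competition by the speed at which a large market becomes divided. Theorem~\ref{thm:intro-seq} removes this hope in the present model: two uncoordinated turns per producer suffice, whatever the number of producers and the distribution of consumers. Delays that grow with $n$ arise only when producers move concurrently.

We have not determined the lower-order terms in Theorems~\ref{thm:any} and~\ref{thm:lazy}, and our analysis of concurrent moves is confined to homogeneous products. It would be interesting to know how these two theorems change with unequal bandwidths.

\begin{thebibliography}{9}
\bibitem{CS} S.~Chien and A.~Sinclair. Convergence to approximate Nash equilibria in congestion games. \emph{Games and Economic Behavior} 71 (2011), 315--327.
\bibitem{EKM} E.~Even-Dar, A.~Kesselman and Y.~Mansour. Convergence time to Nash equilibrium in load balancing. \emph{ACM Transactions on Algorithms} 3 (2007).
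\bibitem{Fuj} S.~Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Mathematics of Operations Research} 5 (1980), 186--196.
\bibitem{GT} Y.~A. Gonczarowski and M.~Tennenholtz. A mirage of market allocation. Discussion Paper 663, Center for the Study of Rationality, 2014, revised 2015. arXiv:1403.7536.
\bibitem{GT2} Y.~A. Gonczarowski and M.~Tennenholtz. A hydraulic approach to equilibria of resource selection games. arXiv:1403.7605, version of 2016.
\bibitem{HKM} T.~Harks, M.~Klimm and R.~H. M\"ohring. Strong Nash equilibria in games with the lexicographical improvement property. arXiv:0909.0347, 2009.
\bibitem{KLMS} S.~Krogmann, P.~Lenzner, L.~Molitor and A.~Skopalik. Two-stage facility location games with strategic clients and facilities. In \emph{IJCAI}, 2021. arXiv:2105.01425.
\end{thebibliography}

\appendix
\section{Proofs and Auxiliary Results}\label{app}

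\subsection{Proofs for Sections~\ref{sec:cons} and~\ref{sec:static}}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
The consumers who accept some member of $S$ have mass $\rho_x(S)$, and no others can use $S$. If all levels in $S$ are lower than all levels outside $S$, then each of these consumers uses only members of $S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:floor}]
Write $\ell=\ell(x)$ and $\ell'=\ell(x')$. Suppose that $c=v_i(x')$ is smaller than both $v_i(x)$ and $v_j(x')$. Let $A=\{p\mid v_p(x')\le c\}$ and $B=\{p\mid v_p(x)\le c\}$. Then $i\in A\setminus B$. Since $j\notin A$, the functions $\rho_x$ and $\rho_{x'}$ agree on subsets of $A$. As the measure of a union, $\rho_x$ is submodular. Lemma~\ref{lem:tight} therefore gives
\[
\ell'[A]+\ell[B]=\rho_x(A)+\rho_x(B)\ge\rho_x(A\cup B)+\rho_x(A\cap B)\ge\ell[A\cup B]+\ell'[A\cap B].
\]
Thus $\ell'[A\setminus B]\ge\ell[A\setminus B]$. But each $p$ in the nonempty set $A\setminus B$ has $f_p(\ell'_p)\le c<f_p(\ell_p)$, so $\ell'_p<\ell_p$. This is a contradiction.
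\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:br}]
By Proposition~\ref{prop:hull}, position $0$ maximizes the load of $j$. In $x^0=(x_{-j},0)$ this load is the first and largest slope of the majorant, which is $\lambda\ge1$. Choose $i^*$ with $y_{i^*}=\lambda i^*$. Then $q$ exists and $q\le i^*$.

(i)$\Rightarrow$(ii). By Lemma~\ref{lem:floor}, $\ell_i(x')\ge\min\{\ell_i(x^0),\lambda\}=\ell_i(x^0)$ for all $i$. The loads in $x^0$ sum to $n$, so the two load vectors are equal. Hence $x'_{(0)}=0$, and all slopes of the majorant for $x'$ are at most $\lambda$.

(ii)$\Rightarrow$(iii). If $y>\lambda(q-1)$, then at most $q-1$ positions in $x'$ are at most $\lambda(q-1)$. This contradicts (ii) for $i=q-1$.

(iii)$\Rightarrow$(i). Index the list $y_1,\dots,y_{q-1},y,y_q,\dots,y_n$ from $0$. Its $i$th entry is at most $\lambda i$, and sorting preserves this property, so (ii) holds. As $y<y_{i^*}$, producer $j$ is among the first $i^*$ producers, and $x'_{(i^*)}=\lambda i^*$. The majorant thus has slope $\lambda$ on all of $[0,i^*]$.
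\end{proof}

\subsection{Proofs and Auxiliary Results for Sections~\ref{sec:seq} and~\ref{sec:het}}

We prove the upper bounds for general $f_j$. Let $v^*$ be the least level when every producer plays $0$. Then $\tilde\ell[\PP]=n$, and $f_j(\tilde\ell_j)\ge v^*$ with equality if $\tilde\ell_j>0$. Hence, in any profile, $v_j\ge v^*$ iff $\ell_j\ge\tilde\ell_j$. The next lemma is essentially Theorems 4.18 and 5.1 of \cite{GT}. We include a proof because the heterogeneous case is only outlined there.

\begin{lemma}\label{lem:hall}\leavevmode
\begin{enumerate}
\item A best response yields a level of at least $v^*$.
\item The following are equivalent: \textup{(a)}~$x$ is a coarse equilibrium; \textup{(b)}~all levels are at least $v^*$; \textup{(c)}~$\ell(x)=\tilde\ell$; \textup{(d)}~$\rho_x(S)\ge\tilde\ell[S]$ for all $S$.
\item At a coarse equilibrium, a unilateral deviation maximizes the deviator's load iff it leads to a coarse equilibrium.
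\end{enumerate}
\end{lemma}

\begin{proof}
Loads sum to at most $n$, so (b) implies (c). By Lemma~\ref{lem:tight}, (c) implies (d). If $S=\{j\mid v_j<v^*\}$ is nonempty, then $\rho_x(S)=\ell(x)[S]<\tilde\ell[S]\le n$. So (d) implies (b). The same inequality shows that a producer at position $0$ is not in $S$, which proves Part~1 and that (a) implies (b). Finally, assume (b), and let one producer deviate without losing load. By Lemma~\ref{lem:floor}, (b) still holds, so the loads are again $\tilde\ell$. This proves (a) and Part~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:het} and of Part~1 of Theorem~\ref{thm:seq}]
No mover loses load, so by Lemma~\ref{lem:floor} the least level never decreases. Let $w_r$ be its value after $r$ rounds. At any time during round $r$, consider the least level that any mover of this round had immediately after a move. By Lemma~\ref{lem:floor} and induction on the steps, every producer that has already moved in this round has at least this level. By the end of the round everyone has moved. The round therefore contains a move, by some producer $j$, from a level of at least $w_{r-1}$ to a level of at most $w_r$.

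Suppose that $w_r<v^*$. By Lemma~\ref{lem:hall} this move is not a best response. So the load of $j$ traverses a closed interval of length at least $\eps$ inside $[0,\tilde\ell_j)$, and $f_j$ maps this interval into $[w_{r-1},w_r]$. Intervals obtained for the same $j$ in different rounds have disjoint interiors, so there are at most $\lceil\tilde\ell_j/\eps\rceil-1$ of them. Summing over $j$ shows that $w_K\ge v^*$ for the first value of $K$. Since $K-1<n/\eps$, we have $K\le\lceil n/\eps\rceil$.

If $f_j(\ell)=\ell/b_j$ and $b=\max_jb_j$, then $w_r<v^*$ implies $w_r\ge w_{r-1}+\eps/b$. Here $w_0\ge0$ and $v^*=\max_j\tilde\ell_j/b$, which gives the second value of $K$. For $b_j\equiv1$ this value is $\lceil1/\eps\rceil$. In all cases, Lemma~\ref{lem:hall} shows that every profile from the end of round $K$ onward is a coarse equilibrium.

Now assume fine preferences. After round $K$ no load can be increased, so every move is a best response. By Lemma~\ref{lem:hall}, the mover picks the largest QoS that preserves (d). Thus no $t_j$ ever decreases again. Consequently, for each producer, the set of strategies that preserve (d) can only shrink, while it always contains that producer's current strategy. A producer that has picked the largest element of this set therefore remains best responding. After round $K+1$ this holds for every producer. Fine best responses are unique, so the dynamic is then constant.
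\end{proof}

\begin{proof}[Proof of Part~2 of Theorem~\ref{thm:seq}]
Start with every reach equal to $0$. In each round the producers move in the order $n,n-1,\dots,1$. In round $r\le K-1$, producer $j$ moves from reach $j(r-1)\eps$ to reach $jr\eps<n$.

Before this move, the points $(i,a_i)$ lie on the line of slope $(r-1)\eps$ through the origin for $i\le j$, and above it for $i>j$. So $j$ has load $(r-1)\eps$. After the move, consider the convex function that starts at the origin, has slope $(r-1)\eps$ up to $j-1$, and has slope $r\eps$ from there on. It minorizes the points and passes through $(j-1,a_{j-1})$, so $j$ has load at least $r\eps$. The move is therefore legal. Nobody is at position $0$ during these $K-1$ rounds, so the bound $K$ is attained.

Let $c=(K-1)\eps<1$ and $\lambda_i=c+n(1-c)/i$. Then $\lambda_i$ is strictly decreasing, $i\lambda_i$ is nondecreasing, and the current positions are $i\lambda_i=n-(n-i)c$ for $i=1,\dots,n-1$, together with $n(1-c)$ for producer $n$. In round $K$ everyone plays the fine best response. The first mover goes to $0$.

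We claim that the $j$th mover goes to $\lambda_j$ for $j\ge2$. By induction, in the notation of Lemma~\ref{lem:br}, it faces
\[
y_1=0,\qquad y_i=\lambda_{j+1-i}\quad(2\le i<j),\qquad y_i=i\lambda_i\quad(j\le i\le n).
\]
For $2\le i<j$ we have $i(j+1-i)\ge j$, so $y_i/i\le\lambda_j$. Hence $\lambda=\lambda_j$. Since $y_2>\lambda_j$, we get $q=2$, which proves the claim.

For $n\ge3$, round $K$ thus ends with a producer at $\lambda_{n-1}=1+(1-c)/(n-1)$, which is not an integer. By Proposition~\ref{prop:eq} this profile is not a fine equilibrium. Neither was any earlier one, since a fine equilibrium is never left.
\end{proof}

\subsection{Proofs and Auxiliary Results for Section~\ref{sec:any}}

From now on, ``equilibrium'' means coarse equilibrium, and ``response'' means $\eps$-better response.

\subsubsection{Upper Bounds}

Let $m(x)$ be the least load, let $Q(x)$ be the set of producers with this load, and let $k(x)=|Q(x)|$. By Lemma~\ref{lem:tight},
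\begin{equation}\label{eq:m}
\rho_x\bigl(Q(x)\bigr)=k(x)m(x),\qquad m(x)=\min_{S\ne\emptyset}\rho_x(S)/|S|.
\end{equation}
For a nonequilibrium $x$, our measure of progress is
\[
E(x)=\min\{\rho_x(S)\mid S\text{ is crowded in }x\}\in[0,n).
\]
The set $Q(x)$ is crowded, so
\begin{equation}\label{eq:E}
E(x)\le k(x)m(x),\qquad k(x)\ge\lfloor E(x)\rfloor+1,\qquad m(x)\ge E(x)/n.
\end{equation}

If $j$ responds to $x$ by moving to $y$, we call $x'=(x_{-j},y)$ the \emph{anticipated profile} and $L=\ell_j(x')$ the \emph{anticipated load}. Always $L\ge\min\{1,m(x)+\eps\}$. When neither $x$ nor $x'$ is an equilibrium, we call the response a \emph{leap} if $L>m(x')$, and a \emph{creep} if $L=m(x')$.

\begin{lemma}[One Response]\label{lem:one}
Let $x$ be a nonequilibrium.
\begin{enumerate}
\item A leap has $n-y\ge E(x)+L$.
\item A creep is not a best response. It has $m(x')\ge m(x)+\eps$ and $n-y\ge k(x)\bigl(m(x)+\eps\bigr)$.
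\item A response that does not increase the mover's reach is a leap with $L\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $Q'=Q(x')$ is crowded in $x'$ and omits $j$, so it is crowded in $x$. By Lemma~\ref{lem:tight}, $\rho_{x'}(Q'\cup\{j\})\ge\rho_x(Q')+L$. As $L>0$, the left-hand side is the reach of $j$.

(2) Since $L=m(x')<1$, the response is not a best one, so $L\ge m(x)+\eps$. For $Q=Q(x)$ we get $\rho_{x'}(Q)\ge k(x)L>\rho_x(Q)$. Only $j$ has moved, so $\rho_{x'}(Q)=n-y$.

(3) The load does not increase, so the response is a best one and $L\ge1$. By \eqref{eq:m}, $m(x')\le m(x)<1$.
\end{proof}

Let $\sigma_1(E)=\min\{1,E/n+\eps\}$. Call a round \emph{fast} if it takes $E$ from a value $E_0$ to at least $E_0+\sigma_1(E_0)$.

\begin{lemma}[One Round]\label{lem:round}
Let $x^0,x^1,\dots,x^N$ be consecutive profiles of a dynamic, none of which is an equilibrium.
\begin{enumerate}
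\item $E(x^s)$ is nondecreasing in $s$.
\item If $s<s'$ and the reach of $j$ in $x^{s'}$ is less than $E(x^s)+1$, then this reach never decreases between times $s$ and $s'$.
\item A round that is not fast, and ends with $E=E_1$, contains a creep from a profile $x$ with $k(x)\bigl(m(x)+\eps\bigr)\le E_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:one}, a producer whose reach decreases in the step from $x^s$ is left with a reach of at least $E(x^s)+1$.

(1) Suppose that $S$ is crowded in $x^{s+1}$ and has reach less than $E(x^s)$. Then no member of $S$ decreased its reach in this step. So $S$ is crowded in $x^s$ with reach less than $E(x^s)$, which is impossible.

(2) Otherwise, by (1), the last decrease leaves $j$ with a reach of at least $E(x^s)+1$, which it retains until time $s'$.

(3) Let the round start with $E=E_0$, so that $E_1<E_0+\sigma_1(E_0)\le E_0+1$. Let $S$ be a crowded set of reach $E_1$ at its end. By (2), every member of $S$ has reach at most $E_1$ throughout the round. Take any response by a member of $S$ during the round, say to the profile $x$. The set $S$ is crowded in the anticipated profile, so the response is a leap or a creep. By (1) and \eqref{eq:E}, a leap would have reach at least $E(x)+\min\{1,m(x)+\eps\}\ge E_0+\sigma_1(E_0)>E_1$. So it is a creep, and Lemma~\ref{lem:one}(2) applies.
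\end{proof}

\begin{lemma}[Counting]\label{lem:count}
Let $\sigma$ be positive, bounded and nondecreasing on $[0,n)$. If $R$ intervals of the form $[a,a+\sigma(a)]$ lie in $[0,n)$ and have disjoint interiors, then
\[
R\le\int_0^n\frac{dE}{\sigma(E)}+\ln\frac{\sup\sigma}{\sigma(0)}.
\]
\end{lemma}

\begin{proof}
For $b=a+\sigma(a)$ we have $\int_a^bdE/\sigma(E)\ge\sigma(a)/\sigma(b)\ge1-\ln\bigl(\sigma(b)/\sigma(a)\bigr)$. Sum over the intervals.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:any}]
Consider $R$ rounds that visit no equilibrium. We must bound $R+1$. By Lemma~\ref{lem:round} and \eqref{eq:E}, a round that starts at the value $E$ increases it by at least
\[
\sigma(E)=\min\bigl\{\sigma_1(E),\ (\lfloor E\rfloor+1)\eps\bigr\}.
\]
On $[0,n)$ we have $\sigma\le\min\{1,n\eps\}\le n\sigma(0)$, so $R\le\int_0^ndE/\sigma(E)+\ln n$.

If $\eps<1/n$, then $\sigma(E)=(\lfloor E\rfloor+1)\eps$, and the integral is $H_n/\eps$. If $\eps\ge1/n$, then $\sigma_1(E)\le(E+1)\eps$, so
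\[
\frac1{\sigma(E)}\le\frac1{\sigma_1(E)}+\frac1\eps\Bigl(\frac1{\lfloor E\rfloor+1}-\frac1{E+1}\Bigr).
\]
The integral is then at most $nI_1(\eps)+\bigl(H_n-\ln(n+1)\bigr)/\eps\le nI_1(\eps)+1/\eps$.

It remains to prove the bound that involves $c_n$. Let $\eps<1/n$ and $\eta=\sqrt\eps/2$. By Lemma~\ref{lem:count}, at most $nI_1(\eps)+\ln(1/\eps)=O(n/\sqrt\eps)$ rounds are fast. At most $n/\eta$ rounds increase $E$ by $\eta$ or more. Call all other rounds \emph{slow}.

In the $i$th slow round fix a creep as in Lemma~\ref{lem:round}(3). Let $k_i$, $m_i$ and $F_i$ be the values of $k$, $m$ and $E$ at the profile to which it responds, and let $D_i=k_im_i<k_i$. At the end of this round, $E$ is at least $D_i+k_i\eps$ and less than $F_i+\eta$. Hence
\begin{equation}\label{eq:D}
D_i<F_i+\eta,\qquad D_{i+1}\ge F_{i+1}\ge D_i+k_i\eps.
\end{equation}

Call slow rounds $i$ and $i+1$ \emph{linked} if $D_{i+1}\le D_i+1-\eta$. In this case,
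\begin{equation}\label{eq:link}
m_{i+1}\ge m_i+\eps.
\end{equation}
Indeed, let $Q$ be the set of least-loaded producers just before the later creep. Its reach then is $D_{i+1}<F_i+1$. By Lemma~\ref{lem:round}(2), its reach in the anticipated profile $x'$ of the earlier creep is at most $D_{i+1}$. So $m_i+\eps\le m(x')\le D_{i+1}/k_{i+1}=m_{i+1}$.

Split the slow rounds into maximal chains of linked rounds, and consider one chain $i=g,\dots,g'$. We claim that
\[
D_i\le k_{g'}\bigl(m_{g'}-(g'-i)\eps\bigr)\qquad(g\le i\le g').
\]
If $k_i\le k_{g'}$, this follows from \eqref{eq:link}. If $k_i>k_{g'}$, it follows from the claim for $i+1$ and \eqref{eq:D}. So the claim holds by downward induction. Taking $i=g$ gives
\[
(g'-g)\eps\le\frac{D_{g'}-D_g}{k_{g'}}\le\frac{D_{g'}-D_g}{\lfloor D_{g'}\rfloor+1}.
\]

Number the chains $0,\dots,s$. Let $\beta_p$ be the last value of $D$ in chain $p$, and let $q_p=\lfloor\beta_p\rfloor+1\le n$. For $p\ge1$, the first value of $D$ in chain $p$ exceeds $\beta_{p-1}+1-\eta$. In particular $s<2n$. If there are $W$ slow rounds, then
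\[
(W-s-1)\eps\le\frac{\beta_0}{q_0}+\sum_{p=1}^s\frac{\beta_p-\beta_{p-1}-1}{q_p}+s\eta.
\]
The $q_p$ are nondecreasing. So, with the $q_p$ held fixed, every $\beta_p$ has a nonnegative coefficient on the right, and we may replace it by $q_p$. Terms with $q_p=q_{p-1}$ are then negative and may be discarded. What remains is at most $c_n+s\eta$. Thus $W\le c_n/\eps+O(n/\sqrt\eps)$.
\end{proof}

\subsubsection{Lower Bounds}

Here $\mu$ is atomless. Every move below either gains at least $\eps$ or is the fine best response, so it is legal under both kinds of preferences.

\begin{lemma}[Herding]\label{lem:herd}
Let $y\in[0,1]$. There is a run of at least $n\ln(1+y/\eps)-1$ steps, in each of which all producers move and each anticipates a gain of at least $\eps$, that visits no equilibrium and ends with all producers at one position $z>0$ with $z\ge n(1-y)$.
\end{lemma}

\begin{proof}
After $r$ steps let every reach be $d_r=n\eps\bigl((1+1/n)^r-1\bigr)$, so that every load is $d_r/n$. A lone deviator to reach $d_{r+1}$ would be the only acceptable producer for a mass of $d_{r+1}-d_r=d_r/n+\eps$, so it would gain at least $\eps$. Stop at the last $r$ with $d_r<ny$, or at $r=0$ if $y=0$. Then $d_{r+1}\ge ny$, so $r+1\ge n\ln(1+y/\eps)$.
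\end{proof}

\begin{lemma}[Descending a Ladder]\label{lem:ladder}
If all producers are at a position $z>0$, then fine best responses can complete at least $\lceil z\rceil-2$ rounds without visiting an equilibrium.
\end{lemma}

\begin{proof}
We may assume that $z>2$. For $1\le h<n$, call a profile an \emph{$h$-rung} if $h$ producers are at $0$ and the others are in $(h,h+1]$. The others form a crowded set, so a rung is not an equilibrium. Letting $h=\lceil z\rceil-1$ producers respond at once gives an $h$-rung.

At an $h$-rung with $h\ge2$, let $p$ be the least positive position, and let everyone respond. We apply Lemma~\ref{lem:br}. A producer at $0$ has $\lambda=p/h$ and $q=h$, so it moves to $p(h-1)/h\in(h-1,h)$. Any other producer has $\lambda=1$ and $q=h+1$, so it moves to $h$. Now nobody is at $0$, so the profile is not an equilibrium and every best response is $0$. Let $h-1$ producers respond. This completes a round and gives an $(h-1)$-rung. Continue down to $h=1$.
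\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:br}]
Lemma~\ref{lem:ladder} with $z=n$ gives $T_F\ge n-1$. By \cite[Theorem~4.22]{GT}, $T_F\le T_C\le n-1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:any}]
Following Lemma~\ref{lem:herd} by Lemma~\ref{lem:ladder} gives $T_F\ge n\ln(1+y/\eps)+n(1-y)-2$ for every $y\in[0,1]$. By \eqref{eq:I}, $T_F\ge nI_1(\eps)-2$ for every $\eps>0$.

Now let $\eps<1/n$, and let $k_0<\dots<k_s$ attain $c_n$. We may assume that consecutive terms differ by at least $2$, since deleting a term $k_i=k_{i-1}+1$ does not decrease the sum. For $0\le d<k\le n$, let $C(k,d)$ be the profile in which $k$ \emph{front} producers have reach $d$ and the other $h=n-k$ are at position $0$. The front is crowded, and its loads are $d/k$. We use two facts.

\emph{Fact A.} If $n-k$ producers are at position $0$, and $j$ has the greatest reach $d^*<k$ among the other $k$, then $\ell_j\ge d^*/k$. This is clear if $\ell_j\ge1$. Otherwise these $k$ producers are exactly those with load at most $\ell_j$, and Lemma~\ref{lem:tight} gives $k\ell_j\ge d^*$.

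\emph{Fact B.} In $C(k,d)$, a producer at $0$ has $\lambda=(n-d)/h$ and $q=h$ in Lemma~\ref{lem:br}. So its fine best response is the position $(n-d)(h-1)/h$.

If $d+k\eps<k$, then one round leads from $C(k,d)$ to $C(k,d+k\eps)$. First the whole front moves to reach $d+k\eps$, which is legal by Fact~A. Then the others, if there are any, best respond together. If $h=1$, this changes nothing. If $h\ge2$, it leaves nobody at $0$, and a second joint best response returns them all to $0$. The front stays crowded throughout.

Once $d\ge k-k\eps$, we enlarge the front from $k=k_{i-1}$ to $k'=k_i$. Here $h\ge2$. Let the producers at $0$ best respond together. By Fact~B they move to a reach $d'$ with
\[
d'<k+1,\qquad 0<d'-d=1+\frac{k-d}h\le1+k\eps\le\frac{2(k+1)}{k+2}.
\]
Let only $n-k'$ of them return to $0$. The old front remains crowded. The $k'-k$ newcomers have a common load $L$, and the old front has a common load of at most $L$. If these loads are equal, then $k'L\le d'$ by Lemma~\ref{lem:tight}. Otherwise the same lemma gives $(k'-k)L\le d'-d$. Since $(k+2)(k'-k)\ge2k'$, in both cases $L\le(k+1)/k'$. By Fact~A, all $k'$ producers may therefore move to reach $k+1+k'\eps<k'$. The dynamic can thus proceed exactly as it would from $C(k',k+1)$.

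Start at $C(k_0,0)$. The first front lasts for at least $1/\eps-1$ rounds, and the front of size $k_i$, $i\ge1$, for at least $(k_i-k_{i-1}-1)/(k_i\eps)-1$ rounds. The total is at least $c_n/\eps-n$.
\end{proof}

\begin{proof}[Proof of Part~3 of Theorem~\ref{thm:any}]
Let $M=\max\{c_n/\eps,nI_1(\eps)\}$. By passing to subsequences, we may assume that $n$ is constant or tends to infinity. If $n$ is constant, then $\eps\to0$, and Part~2 gives the claim.

Suppose that $n\to\infty$. Then $c_n\sim H_n\sim\ln n$, and both $1/\eps$ and $\ln n+1$ are $o(M)$. So $T_C\le(1+o(1))M$. For $\eps<1/n$, both lower bounds proved above apply, and $n<1/\eps=o(M)$. For $\eps\ge1/n$, note that $I_b(\eps)\ge\ln(1+1/\eps)$ and that $w/\ln(1+w)$ is increasing. Hence
\begin{equation}\label{eq:cmp}
1/\eps\le nI_b(\eps)/\ln(n+1)\qquad(\eps\ge1/n,\ b\in\{1,e\}).
\end{equation}
In this range $M\sim nI_1(\eps)$, and Part~1 completes the proof.
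\end{proof}

\subsection{Proofs and Auxiliary Results for Section~\ref{sec:lazy}}

The constant $e$ comes from the following estimate.

\begin{lemma}\label{lem:e}
Let $u_r\in(0,1)$ and $z_r>0$ for $0\le r\le N$. If $u_{r+1}\ge u_r+1/z_r$ and $z_{r+1}\le z_r-1/u_{r+1}$ for all $r<N$, then $N\le z_0/e+2$.
\end{lemma}

\begin{proof}
Let $\phi(u)=1/e$ for $u\le1/e$, and $\phi(u)=u\ln(1/u)$ for $u\ge1/e$. This function is positive and nonincreasing on $(0,1)$. Put $V_r=z_r\phi(u_r)$. Writing $u=u_r$ and $u'=u_{r+1}=u+s$, we have $z_r\ge1/s$, so
\[
V_r-V_{r+1}\ge\frac{\phi(u)-\phi(u')}s+\frac{\phi(u')}{u'}\ge0.
\]
If $u'\le1/e$, the middle expression is at least $1$. If $u\ge1/e$, it equals $(u/s)\ln(1+s/u)\ge1-es/2$, and the increments $s$ of such steps sum to less than $1-1/e$. At most one step is of neither kind. Hence $z_0/e\ge V_0\ge N-1-(e-1)/2\ge N-2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:lazy}]
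Consider $R$ rounds of a lazy dynamic that visit no equilibrium. A producer changes its strategy only to gain load, so positions never increase. Thus $m$ never decreases, by \eqref{eq:m}, and
\[
\Lambda(x)=\max_{1\le i\le n}x_{(i)}/i
\]
never increases. Moreover, the profile after a step is coordinatewise at most each profile anticipated in that step. Together with Lemmas~\ref{lem:br} and~\ref{lem:one}, this gives the following.
\begin{itemize}
\item[(a)] No anticipated profile is an equilibrium, so every response is a leap or a creep. A step that contains a creep increases $m$ by at least $\eps$.
\item[(b)] No response to $x$ anticipates a load above $\Lambda(x)$.
\item[(c)] After a best response with anticipated load $\lambda$, all later profiles have $x_{(0)}=0$ and $\Lambda\le\lambda$.
\end{itemize}

\emph{Early rounds.} Call a round \emph{early} if $\Lambda\ge m+\eps$ at its end. The early rounds form an initial segment. Let $ny$ be the value of $E$ after them. By (a), fewer than $1/\eps$ of them contain a creep. Take any other early round, starting with values $m_0$ and $E_0$. Every response in it anticipates a load of at least $m_0+\eps$; for best responses this follows from (c). All these responses are leaps, so the round ends with every reach, and hence with $E$, at least $E_0+m_0+\eps\ge E_0(1+1/n)+\eps$. The round thus multiplies $E+n\eps$ by at least $1+1/n$. As $\ln(1+1/n)\ge1/(n+1)$, there are at most $(n+1)\ln(1+y/\eps)$ such rounds.

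\emph{Two transitional rounds.} After the next round, $\Lambda<m+\eps$. From then on, by (b), every response is a best response, and hence a leap. After one further round, $x_{(0)}=0$ and all positions are at most $n(1-y)$.

\emph{Late rounds.} Let $z$ be the largest position and let $u=1/\Lambda$. Since $x_{(0)}=0$ and $x$ is not an equilibrium, $z>0$ and $u<1$. Consider a remaining round, leading from $(u,z)$ to $(u',z')$. Throughout it $E\ge n-z$, and by (c) every anticipated load is at least $1/u'$. Lemma~\ref{lem:one}(1) gives $z'\le z-1/u'$.

A producer that starts the round at $z$ still has the largest position in the profile $x$ of its first turn. By Lemma~\ref{lem:br}, it anticipates the load
\[
\lambda=\max\Bigl\{1,\ \max_{0\le i\le n-2}\frac{x_{(i)}}{i+1}\Bigr\}.
\]
Since $\lambda\ge1/u'>1$ and $x_{(0)}=0$, we have $\lambda=x_{(i)}/(i+1)$ for some $i\ge1$. Therefore
\[
u'\ge\frac1\lambda=\frac i{x_{(i)}}+\frac1{x_{(i)}}\ge u+\frac1z.
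\]
By Lemma~\ref{lem:e}, there are at most $n(1-y)/e+2$ late rounds.

Adding up and using \eqref{eq:I}, we obtain $R+1\le1/\eps+(n+1)I_e(\eps)+5$. For best-response dynamics, let $\eps\to\infty$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:lazy}]
Begin with the run of Lemma~\ref{lem:herd}, which is lazy. Say that it has $r$ steps and ends at position $z$. We claim that $T_L\ge r+z/e$; by \eqref{eq:I}, this gives $T_L\ge nI_e(\eps)-1$. The claim is clear if $z<e$. Otherwise let $h=\lfloor z/e\rfloor\ge1$. Then $n\ge3$ and $n-h\ge2$. Let $h$ producers move to $0$, where they stay from then on.

While the others share a position $p>h+1$, their loads are below $1$. By Lemma~\ref{lem:br}, each of them has the best response $ph/(h+1)>h$. If they all play it, they remain crowded. Each such step is a round, since the producers at $0$ may be given a turn in it. As $z\ge eh>(1+1/h)^hh$, at least $h$ such steps are possible. So $T_L\ge r+h+1\ge r+z/e$.

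For Part~2, apply Lemma~\ref{lem:herd} with $y=(n-1)\eps$. This gives at least $n\ln n-1$ rounds. Then let all producers decrease their common position by $n\eps$ in each step, for as long as it stays positive. These moves are legal by Fact~A with $k=n$, and there are at least $z/(n\eps)-1\ge1/\eps-n$ such steps.
\end{proof}

\begin{proof}[Proof of Part~3 of Theorem~\ref{thm:lazy}]
Let $M=1/\eps+nI_e(\eps)\ge1/\eps+n/e$. The upper bound exceeds $M$ by $I_e(\eps)+5\le\ln(1+1/\eps)+6=o(M)$. If $\eps\ge1/n$, then $n\to\infty$, and \eqref{eq:cmp} gives $nI_e(\eps)-1\sim M$. If $\eps<1/n$, put $w=1/(n\eps)>1$. Then $I_e(\eps)=\ln(1+nw)$, so the bound of Part~2 falls short of $M$ by at most $n\bigl(1+\ln(1+w)\bigr)$. This is $o(M)$, because $M\ge n(w+\ln n)$ and $w+\ln n\to\infty$.
\end{proof}

\end{document}
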